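\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfp}{\mathbf p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Bmon}{B^{\mathrm{mon}}}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
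\DeclareMathOperator{\tors}{tors}

\title{Anick Resolution for Lawvere Theories from\\ Rewriting Modulo Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikebuchi showed that a finite complete term rewriting system gives a resolution of the K\"ahler differentials of a Lawvere theory by finitely generated free modules. No theory with a nonconstant commutative operation has such a system. We prove the same finiteness for systems that are complete modulo associativity and commutativity, which covers abelian groups and commutative rings. More generally, one may work modulo any equations with finite congruence classes and finitary unification, provided that reducibility is detected by finitely many patterns. The unification hypothesis is sharp: whenever it fails, two rewrite rules suffice to destroy finiteness in dimension three. For ordinary rewriting systems, we obtain a resolution that is never larger, and sometimes smaller, than the one generated by Anick chains.
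\end{abstract}

\section{Introduction}
This paper constructs free resolutions for Lawvere theories from rewriting modulo equations. We begin with the earlier results that lead to the problem.

Let \(M\) be a monoid with a finite complete string rewriting system. Squier \cite{squier} proved that the trivial \(\bbZ M\)-module \(\bbZ\) has a free resolution that is finitely generated up to dimension three. Anick's resolution \cite{anick} is finitely generated in every dimension, and Brown \cite{brown92} obtained it by collapsing the bar construction. Finiteness of this kind does not refer to a presentation, so it is an obstruction to finite complete rewriting over any set of generators.

For a Lawvere theory \(\bfL\), the place of \(\bbZ M\) and \(\bbZ\) is taken by the enveloping ringoid \(\cU_\bfL\) and the module of K\"ahler differentials \(\Omega_\bfL\) of Jibladze and Pirashvili \cite{jp}. We say that \(\bfL\) is \emph{of type \(\FP_n\)} if there is a free resolution
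\begin{equation}\label{eq:res}
\dots\to F_2\to F_1\to F_0\to\Omega_\bfL\to0
\end{equation}
with \(F_0,\dots,F_n\) finitely generated. It is \emph{of type \(\FP_\infty\)} if there is one with all \(F_i\) finitely generated.

Malbos and Mimram \cite{mm} built \eqref{eq:res} up to \(F_3\) from a complete term rewriting system (TRS), and Ikebuchi \cite{ike22} used their construction to bound numbers of axioms. Recently, Ikebuchi \cite{ike26} extended it to all dimensions by algebraic discrete Morse theory. In that resolution \(F_n\) is free on a set of \emph{\(n\)-chains}, and a theory with a finite complete TRS is therefore of type \(\FP_\infty\).

These results do not apply to abelian groups, to rings, or to any other theory with a nonconstant commutative operation, whatever signature is chosen (Section~\ref{sec:obs}). In term rewriting, such theories are handled by rewriting modulo associativity and commutativity, following Peterson and Stickel \cite{ps}. For higher categories, Dupont and Malbos \cite{dm} derived relations among relations from rewriting modulo, as a first step toward resolutions. The constructions in all dimensions for shuffle operads \cite{dk,mr} and for quasicategories \cite{henry} start from ordinary complete systems and do not treat rules that copy or erase variables.

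Our aim is to construct \eqref{eq:res} from a TRS \(R\) that is complete modulo a set \(E\) of equations with finite congruence classes. We prove the following.
\begin{enumerate}
\item If the sorts, the signature and \(R\) are finite, and \(E\) makes some symbols commutative and some associative and commutative, then \(\bfL\) is of type \(\FP_\infty\). The same holds for every \(E\) with finitary unification, if reducibility is detected by finitely many patterns (Theorem~\ref{thm:main}).
\item For every \(E\) whose unification is not finitary, the conclusion fails for some two-rule system over an extended signature. It fails already for \(\FP_3\) (Theorem~\ref{thm:sharp}). Associativity alone is an example.
\item For \(E=\emptyset\), we recover a resolution generated by Ikebuchi's chains. We also obtain one with at most as many generators in each dimension, whose ranks do not depend on an ordering of the rules (Theorem~\ref{thm:small}). It can be strictly smaller for every ordering.
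\end{enumerate}
We do not give a closed formula for the ranks in the first statement.

The proof has two steps. First, we reduce the problem to a monomial one, in which reducible substitutions are set to zero. Such reductions go back to Anick and were used for operads by Dotsenko and Khoroshkin \cite{dk}. Second, we solve the monomial problem with a hypercover in the sense of Verdier \cite{verdier}, in place of a Morse matching. The point is that each stage of the hypercover is controlled by finitely many unification problems. Unifiers play a role similar to that of common multiples in the resolutions of Dehornoy and Lafont \cite{dl}.

The paper is organized as follows.
\begin{itemize}
\item Section 2 fixes notation for Lawvere theories and rewriting modulo equations.
\item Section 3 contains two standard lemmas on complexes of modules over ringoids.
\item Section 4 recalls the bar resolution of \(\Omega_\bfL\) and normalizes it in a way that allows operations to have symmetries.
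\item Section 5 proves the main theorem, compares it with \cite{ike26}, and shows that it is sharp.
\item Section 6 gives Morse inequalities and an application to abelian groups and commutative rings.
\end{itemize}

\section{Lawvere theories and rewriting modulo equations}
Let \(S\) be a set of sorts, \(\Sigma\) an \(S\)-sorted signature, and \(E\) a set of equations over \(\Sigma\). We write \(\approx_E\) for the equational theory generated by \(E\). The Lawvere theory \(\Syn(\Sigma,E)\) has the finite lists \(\vec X\) of sorts as objects. A morphism \(\vec X\to Y_1\dots Y_k\) is a tuple \(\vec t=\langle t_1,\dots,t_k\rangle\) of \(\approx_E\)-classes of terms of sorts \(Y_1,\dots,Y_k\), in a context \(x_1:X_1,\dots,x_m:X_m\). The composite \(\vec t\vec s\) substitutes \(\vec s\) into \(\vec t\), and the projection \(\pi_i\) is the variable \(x_i\). We omit the arrow when the codomain is a single sort.

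We say that \(E\) \emph{has finite classes} if every \(\approx_E\)-class of terms is finite; these are the finite theories of \cite{bhs}. Any set of associativity and commutativity laws is an example. \emph{Throughout the paper, \(E\) has finite classes}, and \(\bfK=\Syn(\Sigma,E)\). Equivalent terms then have the same variables, since a variable occurring in only one of them could be renamed in infinitely many ways.

\begin{definition}
\begin{itemize}
\item A morphism of \(\bfK\) is \emph{full} if every variable of its context occurs in it.
\item A morphism \(\langle x_{u(1)},\dots,x_{u(k)}\rangle\) is a \emph{deletion} if \(u\) is strictly increasing, and a \emph{permutation} if it lists every variable of the context once.
\end{itemize}
\end{definition}
Full morphisms are closed under composition, and so are deletions. Removing unused variables gives a unique factorization \(\vec t=\vec t^{\,\circ}\vec\pi\) with \(\vec t^{\,\circ}\) full and \(\vec\pi\) a deletion.

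A TRS \(R\) is a set of rules \(l\to r\), where \(l,r\) have the same sort and \(\Var(r)\subseteq\Var(l)\). For \(\approx_E\)-classes \(t,t'\), write \(t\to t'\) if a member of \(t\) rewrites by \(R\) in one step to a member of \(t'\). We call \(R\) \emph{complete modulo \(E\)} if this relation is terminating and Church--Rosser. A term is \emph{reducible} if its class can be rewritten, and a tuple is reducible if one of its components is.

\emph{From now on, \(R\) is complete modulo \(E\)}, and \(\bfL=\Syn(\Sigma,E\cup R)\). The quotient functor \(\bfK\to\bfL\) maps the irreducible morphisms bijectively onto the morphisms of \(\bfL\). The inverse takes a morphism to its \emph{normal form}. Variables are irreducible, since otherwise all terms of some sort would be reducible, against termination. Irreducibility is also invariant under injective renaming of variables.

\begin{definition}
A morphism of \(\bfK\) is \emph{admissible} if it is full and irreducible.
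\end{definition}

\begin{lemma}\label{lem:factor}
Let \(\vec t\) be full. If \(\vec t\) or \(\vec s\) is reducible, so is \(\vec t\vec s\). If \(\vec t\vec s\) is admissible, so are \(\vec t\) and \(\vec s\).
\end{lemma}
\begin{proof}
Rewriting is stable under substitutions and contexts. Every component of \(\vec s\) occurs as a subterm in \(\vec t\vec s\), and \(\Var(\vec t\vec s)=\Var(\vec s)\).
\end{proof}

For a tuple of terms, let \(|\vec t|\) count the occurrences of operation symbols and variables. The \emph{weight} \(w(\vec t)\ge0\) of a morphism of \(\bfK\) is the maximum of \(|\vec t|-\#\Var(\vec t)\) over its finitely many representatives. For a class \(t\), define an ordinal by \(\rho(t)=\sup\{\rho(t')+1\mid t\to t'\}\). The \emph{height} of \(t\) is
\[
\hgt(t)=(\rho(t),w(t)).
\]
Heights are well-ordered lexicographically. They are unchanged by injective renaming and by adding unused variables to the context.

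\begin{lemma}\label{lem:height}
\begin{enumerate}
\item If \(\vec t\) is full, then \(w(\vec t\vec s)\ge w(\vec t)+w(\vec s)\).
\item A full morphism has weight \(0\) if and only if it is a permutation. The class of a variable is a singleton.
\item If \(t\to^+t'\), then \(\hgt(t')<\hgt(t)\).
\item If \(t,\vec s\) are full and \(\vec s\) is not a permutation, then \(\hgt(t)<\hgt(t\vec s)\).
\item If \(t\) is full and not an identity, then \(\hgt(s_i)<\hgt(t\vec s)\) for each component \(s_i\) of \(\vec s\).
\end{enumerate}
\end{lemma}
\begin{proof}
If \(\vec t\) is full with \(m\) variables, then \(|\vec t\vec s|\ge|\vec t|-m+|\vec s|\) for all representatives. This gives 1. Applying 1 to \(1\circ1\) and to \(\vec\pi\vec\pi^{-1}\) shows that permutations have weight \(0\). Every representative of a morphism of weight \(0\) is a tuple of distinct variables, so 2 follows. Statement 3 holds by the definition of \(\rho\).

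By well-founded induction, \(\rho\) does not decrease when a term is instantiated or placed in a context. In 4 and 5 the weight increases strictly, by 1, 2 and the inequality \(w(\vec s)\ge w(s_i)\).
\end{proof}

\section{Ringoids, modules, and perturbation}
A \emph{ringoid} \(\cR\) is a small category enriched in abelian groups. A left (right) \emph{module} is a covariant (contravariant) additive functor from \(\cR\) to abelian groups; see \cite{mitchell}. Modules are left modules unless stated otherwise, and complexes are nonnegatively graded.

The \emph{free module} on generators \(e\) placed at objects \(i_e\) is \(\bigoplus_e\cR(i_e,-)e\). For an additive functor \(\phi:\cR\to\cR'\), we denote extension of scalars by \(\phi_!\). We need it only on free modules, where it moves \(e\) to \(\phi(i_e)\) and applies \(\phi\) to the coefficients of a map.

\begin{lemma}\label{lem:stable}
If \(C,D\) are homotopy equivalent complexes of free modules, then \(C\oplus C'\cong D\oplus D'\) for some contractible complexes \(C',D'\) of free modules.
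\end{lemma}
\begin{proof}
The mapping cylinder of a homotopy equivalence \(f:D\to C\) contains \(C\) and \(D\) as degreewise split subcomplexes. The quotients are the cones of \(1_D\) and of \(f\), which are contractible. In each case, if \(\sigma\) is a graded section of the quotient map and \(h\) contracts the quotient, then \(\delta\sigma h+\sigma h\delta\) is a section that commutes with the differentials.
\end{proof}

The next lemma is a form of the homological perturbation lemma \cite{gugenheim}.

\begin{lemma}\label{lem:perturb}
Let \(F=\bigoplus_\lambda F^\lambda\) be a direct sum of graded modules over a well-ordered index set, and let \(\delta,\delta^0\) be two differentials on \(F\). Suppose that:
\begin{itemize}
\item \((F,\delta^0)=F'\oplus F''\) as complexes, and \(F''\) has a contraction \(h\), which we extend by zero on \(F'\);
\item \(\delta^0\) and \(h\) preserve each \(F^\lambda\);
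\item \(\theta=\delta-\delta^0\) maps \(F^\lambda\) into \(\bigoplus_{\mu<\lambda}F^\mu\).
\end{itemize}
Then \((F,\delta)\) has an acyclic subcomplex whose quotient is isomorphic to \(F'\) as a graded module.
\end{lemma}
\begin{proof}
Replacing \(h\) by \(h\delta^0h\), we may assume \(h^2=0\). Let \(V\) be the image of \(h\). Then \(hv=0\) and \(h\delta^0v=v\) for \(v\in V\), and \(F=F'\oplus V\oplus\delta^0V\).

By induction on \(\lambda\), every element of \(F\) is killed by a power of \(\theta h\). Hence \(1+\theta h\) is an automorphism of the graded module \(F\). It fixes \(F'\oplus V\) and sends \(\delta^0v\) to \(\delta v\). Therefore \(F=F'\oplus V\oplus\delta V\), and \(\delta\) is injective on \(V\). The required subcomplex is \(V\oplus\delta V\).
\end{proof}

\section{Bar resolution for Lawvere theories}
We recall the definitions of \cite{jp} in the notation of \cite{ike26}. For an object \(\vec X\) of \(\bfL\), the ringoid \(\cR^{\vec X}\) has as objects the morphisms from \(\vec X\) to a sort. It is generated by arrows \(\partial_i(\omega)_{\vec\sigma}:\sigma_i\to\omega\vec\sigma\), for \(\vec\sigma:\vec X\to\vec Y\) and \(\omega:\vec Y\to Z\), with the relations
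\begin{equation}\label{eq:chain}
\partial_i(\pi_i)_{\vec\sigma}=1,\qquad
\partial_i(\pi_j)_{\vec\sigma}=0\ \ (i\ne j),\qquad
\partial_i(\omega\vec\tau)_{\vec\sigma}=\sum_j\partial_j(\omega)_{\vec\tau\vec\sigma}\,\partial_i(\tau_j)_{\vec\sigma}.
\end{equation}
The \emph{enveloping ringoid} \(\cU_\bfL\) is obtained from the disjoint union of the \(\cR^{\vec X}\) by adjoining arrows \(\vec\alpha^*:\omega\to\omega\vec\alpha\) with the relations
\begin{equation}\label{eq:star}
1^*=1,\qquad \vec\beta^*\vec\alpha^*=(\vec\alpha\vec\beta)^*,\qquad
\vec\alpha^*\partial_i(\omega)_{\vec\sigma}=\partial_i(\omega)_{\vec\sigma\vec\alpha}\,\vec\alpha^*.
\end{equation}
Thus \(\cU_\bfL(\omega,\omega')=\bigoplus_{\vec\alpha}\cR^{\vec X}(\omega\vec\alpha,\omega')\vec\alpha^*\), where \(\vec X\) is the domain of \(\omega'\). In particular, the free \(\cU_\bfL\)-module on generators \(e\) restricts to the free \(\cR^{\vec X}\)-module on the elements \(\vec\alpha^*e\) with \(\vec\alpha\) of domain \(\vec X\).

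The module \(\Omega_\bfL\) has a generator \(d\omega\) at each object \(\omega\), with the relations
\[
\vec\alpha^*d\omega=d(\omega\vec\alpha)=\sum_i\partial_i(\omega)_{\vec\alpha}\,d\alpha_i.
\]

\begin{lemma}\label{lem:omega}
The restriction of \(\Omega_\bfL\) to \(\cR^{\vec X}\) is free on the elements \(d\pi_i\).
\end{lemma}
\begin{proof}
The relations show that these elements generate. For each \(\vec X\), take the free \(\cR^{\vec X}\)-module on generators \(e_i\) at \(\pi_i\), and put \(D\omega=\sum_i\partial_i(\omega)_1e_i\). Set \(\vec\alpha^*e_i=D\alpha_i\), and extend \(\vec\alpha^*\) by the last relation of \eqref{eq:star}. By \eqref{eq:chain}, we have \(D\pi_i=e_i\) and
\[
\vec\alpha^*D\omega=\sum_i\partial_i(\omega)_{\vec\alpha}D\alpha_i=D(\omega\vec\alpha).
\]
So these free modules form a \(\cU_\bfL\)-module, and \(d\omega\mapsto D\omega\) is a module map. It sends the \(d\pi_i\) to a basis.
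\end{proof}

\subsection{Unnormalized bar resolution}
The following resolution is that of \cite[Section 4.1]{ike26}. Let \(B^u_n\) be free on the composable sequences \((\omega_1,\vec\omega_2,\dots,\vec\omega_n)\) in \(\bfL\), each placed at its composite. For \(n=0\), there is one generator \(()_X\) at \(1_X\) for each sort \(X\). Over \(\cR^{\vec X}\), a basis consists of the elements
\[
[\omega_1|\cdots|\vec\omega_{n+1}]=\vec\omega_{n+1}^*(\omega_1,\dots,\vec\omega_n)
\]
with \(\vec\omega_{n+1}\) of domain \(\vec X\). For \(n\ge1\), define
\begin{align*}
d_0[\omega_1|\cdots|\vec\omega_{n+1}]&=\sum_i\partial_i(\omega_1)_{\vec\omega_2\cdots\vec\omega_{n+1}}[\omega_{2,i}|\vec\omega_3|\cdots|\vec\omega_{n+1}],\\
d_j[\omega_1|\cdots|\vec\omega_{n+1}]&=[\omega_1|\cdots|\vec\omega_j\vec\omega_{j+1}|\cdots|\vec\omega_{n+1}]\qquad(1\le j\le n),
\end{align*}
where \(\omega_{2,i}\) is the \(i\)-th component of \(\vec\omega_2\). The augmentation is \(d_0[\omega]=d\omega\). These maps are \(\cU_\bfL\)-linear and satisfy \(d_id_j=d_{j-1}d_i\) for \(i<j\). Indeed, \(d_0d_1=d_0d_0\) is \eqref{eq:chain} or the relation of \(\Omega_\bfL\), and the other cases follow from associativity. Put \(\delta=\sum_j(-1)^jd_j\).

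Using Lemma~\ref{lem:omega}, define \(\cR^{\vec X}\)-linear maps
\[
\eta(d\pi_i)=[\pi_i],\qquad \eta[\omega_1|\cdots|\vec\omega_{n+1}]=[\omega_1|\cdots|\vec\omega_{n+1}|1].
\]
On \(B^u_n\) we have \(d_{n+1}\eta=1\) and \(d_j\eta=\eta d_j\) for \(j\le n\). On \(\Omega_\bfL\) we have \(d_0\eta=1\). Hence the maps \((-1)^{n+1}\eta\) contract the augmented complex over each \(\cR^{\vec X}\).

\subsection{Normalized bar resolution}
We now remove unused variables. Unlike \cite{ike26}, we keep permutations and identities in our sequences, because permutations need not act freely on the morphisms of \(\bfL\).

Let \(B_n\) be the quotient of \(B^u_n\) by the relations
\begin{equation}\label{eq:slide}
[\cdots|\vec\omega_j\vec\pi|\vec\omega_{j+1}|\cdots]=[\cdots|\vec\omega_j|\vec\pi\vec\omega_{j+1}|\cdots]
\qquad(\vec\pi\text{ a deletion},\ 1\le j\le n).
\end{equation}
An \emph{\(n\)-cell} is a composable sequence \(\tau=(t_1,\vec t_2,\dots,\vec t_n)\) of admissible morphisms. Its \emph{label} is the composite \(T(\tau)=t_1\vec t_2\cdots\vec t_n\) \emph{taken in \(\bfK\)}. The label is full but may be reducible. The \(0\)-cells are the \(()_X\), with labels \(1_X\).

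\begin{lemma}\label{lem:bar}
\(B_\bullet\) is a resolution of \(\Omega_\bfL\), and \(B_n\) is free on the \(n\)-cells. If \(u_1,\vec u_2,\dots,\vec u_n\) are composable and irreducible, then \((u_1,\dots,\vec u_n)=\vec\pi^*\tau\) in \(B_n\) for a cell \(\tau\) and a deletion \(\vec\pi\) such that \(T(\tau)\vec\pi=u_1\cdots\vec u_n\) in \(\bfK\).
\end{lemma}
\begin{proof}
Let \(\vec\pi=\langle x_{u(1)},\dots,x_{u(k)}\rangle\) be a deletion. By \eqref{eq:chain}, \(\partial_i(\omega\vec\pi)_{\vec\sigma}\) equals \(\partial_j(\omega)_{\vec\pi\vec\sigma}\) if \(i=u(j)\), and vanishes if \(i\) is not a value of \(u\). So \(d_0\) respects \eqref{eq:slide} at the first bar. That it does so at the other bars is immediate, as it is for the other faces and for \(\eta\). The differential and the contraction therefore descend to \(B_\bullet\).

Write the entries of a basis element in normal form, as \([u_1|\cdots|\vec u_{n+1}]\). Factor successively
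\[
u_1=t_1\vec\pi_1,\qquad \vec\pi_{j-1}\vec u_j=\vec t_j\vec\pi_j\quad(2\le j\le n)
\]
into full morphisms and deletions in \(\bfK\). Each \(\vec\pi_{j-1}\vec u_j\) is a subtuple of \(\vec u_j\), so each \(\vec t_j\) is admissible. By \eqref{eq:slide}, our element equals \([t_1|\cdots|\vec t_n|\vec\pi_n\vec u_{n+1}]\).

This procedure fixes the basis elements whose first \(n\) entries are admissible. By uniqueness of the factorization, it gives the same result on the two sides of \eqref{eq:slide}. Hence the elements \(\vec\alpha^*\tau\), with \(\tau\) a cell, form a basis over each \(\cR^{\vec X}\). This proves freeness, and the case \(\vec u_{n+1}=1\) gives the last assertion.
\end{proof}

\section{Anick resolution modulo equations}
\subsection{Observations}\label{sec:obs}
Suppose that a theory has an ordinary complete TRS, finite or not, and an operation with \(\omega(x,y)=\omega(y,x)\). If \(t(x,y)\) is the normal form of \(\omega\), then \(t(x,y)\) and \(t(y,x)\) are the same term. So \(t\) contains no variable, and \(\omega\) is constant. Thus a nonconstant commutative operation forces us to work modulo equations.

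The chains of \cite{ike26} rest on two uniqueness properties of terms: a solvable unification problem has one most general solution, and a full term \(t\) together with \(t\vec s\) determines \(\vec s\). Both fail when \(+\) is commutative, as the two solutions of \(x+y\approx a+b\) show. We therefore first prove that \emph{every} resolution of a certain monomial module lifts to one of \(\Omega_\bfL\). We then construct a monomial resolution without using uniqueness.

\subsection{Monomial ringoid}
\begin{definition}
The \emph{monomial ringoid} \(\cA\) has as objects the full morphisms \(T\) of \(\bfK\), reducible or not, whose codomain is a sort. The group \(\cA(T,T')\) is free on the symbols \(\vec s^{\,*}\) with \(\vec s\) admissible and \(T\vec s=T'\). Composition is given by \(\vec r^{\,*}\vec s^{\,*}=(\vec s\vec r)^*\), with the convention that \(\vec u^*=0\) when \(\vec u\) is reducible.
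\end{definition}
Composition is associative by Lemma~\ref{lem:factor}. For a sort \(X\), the module \(\cA(1_X,-)\) has the admissible terms of sort \(X\) as a \(\bbZ\)-basis. Those other than \(1_X\) span a submodule, and we call the quotient \(\cT_X\). The \emph{trivial module} is \(\cT=\bigoplus_X\cT_X\).

The standard bar resolution \(\Bmon_\bullet\) of \(\cT\) over \(\cA\) is free on the cells \(\tau\), placed at their labels. Its faces on \(\tau=(t_1,\dots,\vec t_n)\) are as follows.
\begin{itemize}
\item \(d_0\tau=(\vec t_2,\dots,\vec t_n)\) if \(t_1\) is an identity, and \(d_0\tau=0\) otherwise.
\item For \(0<j<n\), \(d_j\tau=(t_1,\dots,\vec t_j\vec t_{j+1},\dots,\vec t_n)\) if \(\vec t_j\vec t_{j+1}\) is irreducible, and \(d_j\tau=0\) otherwise.
\item \(d_n\tau=\vec t_n^{\,*}(t_1,\dots,\vec t_{n-1})\).
\end{itemize}
As usual, it is contracted over \(\bbZ\) by \(\vec s^{\,*}\tau\mapsto(-1)^{n+1}(\tau,\vec s)\).

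Let \(\cG\subseteq\cA\) be the subringoid spanned by the permutations. By Lemma~\ref{lem:height}, a composite of full morphisms is a permutation only if both factors are. Killing the other basis elements therefore defines an additive functor \(\epsilon:\cA\to\cG\). There is also an additive functor \(\iota:\cG\to\cU_\bfL\), which sends \(T\) to its image in \(\bfL\) and \(\vec\pi^*\) to \(\vec\pi^*\). We call
\[
C_\bullet=\epsilon_!\Bmon_\bullet
\]
the \emph{factorization complex}. Both \(\iota_!C_n\) and \(B_n\) are free on the \(n\)-cells. We identify them, and write \(\delta^0\) for the differential of \(\iota_!C_\bullet\).

\begin{lemma}\label{lem:lower}
For each cell \(\tau\), the element \((\delta-\delta^0)\tau\) is a \(\cU_\bfL\)-linear combination of cells \(\tau'\) with \(\hgt T(\tau')<\hgt T(\tau)\).
\end{lemma}
\begin{proof}
We compare the faces of \(\tau=(t_1,\dots,\vec t_n)\). By Lemma~\ref{lem:bar}, a sequence of irreducible morphisms is a multiple of a cell whose label has the same height as the composite of the sequence in \(\bfK\).

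If \(t_1\) is an identity, the two versions of \(d_0\tau\) agree. Otherwise the monomial version is zero, and the version in \(B_\bullet\) involves sequences whose composites are the components of \(\vec t_2\cdots\vec t_n\). (For \(n=1\) these are variables.) They have smaller height by Lemma~\ref{lem:height}(5).

For \(0<j<n\), the two versions of \(d_j\tau\) agree if \(\vec t_j\vec t_{j+1}\) is irreducible. Otherwise the monomial version is zero, while in \(B_\bullet\) this entry is replaced by its normal form. Since \(t_1\cdots\vec t_{j-1}\) is full, the composite is rewritten at least once, and Lemma~\ref{lem:height}(3) applies.

The two versions of \(d_n\tau\) agree if \(\vec t_n\) is a permutation. Otherwise \(\epsilon(\vec t_n^{\,*})=0\), and \(t_1\cdots\vec t_{n-1}\) has smaller height by Lemma~\ref{lem:height}(4).
\end{proof}

\begin{theorem}\label{thm:lift}
Let \(D_\bullet\) be a complex of free \(\cG\)-modules that is homotopy equivalent to \(C_\bullet\). Then \(\Omega_\bfL\) has a free resolution with \(F_n\cong\iota_!D_n\). In particular, for every free resolution \(P_\bullet\) of \(\cT\) over \(\cA\), there is a free resolution of \(\Omega_\bfL\) with the same set of generators in each dimension.
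\end{theorem}
\begin{proof}
Choose \(C\oplus C'\cong D\oplus D'\) by Lemma~\ref{lem:stable}, and let \((F,\delta)=B\oplus\iota_!C'\). This is a free resolution of \(\Omega_\bfL\). The same graded module has the differential \(\delta^0\) of \(\iota_!(C\oplus C')\), for which it splits as \(\iota_!D\oplus\iota_!D'\).

There are no nonzero arrows in \(\cG\) between objects of different heights. So every \(\cG\)-module is a direct sum indexed by heights, and every \(\cG\)-linear map respects this sum. This gives a decomposition \(F=\bigoplus_\lambda F^\lambda\) that is preserved by \(\delta^0\) and by the map induced from a contraction of \(D'\). The difference \(\delta-\delta^0\) vanishes on \(\iota_!C'\) and lowers heights on \(B\), by Lemma~\ref{lem:lower}. Lemma~\ref{lem:perturb} now gives the first assertion.

For the second, \(P_\bullet\) and \(\Bmon_\bullet\) are free resolutions of the same module, hence homotopy equivalent. Take \(D_\bullet=\epsilon_!P_\bullet\).
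\end{proof}

\subsection{Unification}
\begin{definition}
\begin{itemize}
\item A \emph{unifier} of parallel morphisms \(\vec u,\vec u'\) of \(\bfK\) is a morphism \(\vec s\) with \(\vec u\vec s=\vec u'\vec s\). We call \((\Sigma,E)\) \emph{finitary} if every parallel pair has a finite \emph{complete} set of unifiers, meaning that every unifier is \(\vec s\vec r\) for some \(\vec s\) in the set and some \(\vec r\).
\item A \emph{pattern set} for \(R\) is a set \(W\) of reducible terms such that every reducible term has a subterm that is \(\approx_E\)-equivalent to an instance of a member of \(W\).
\item \(E\) is \emph{of AC type} if it consists of the commutative laws for some binary symbols, together with the associative laws for a subset of these, called the \emph{AC symbols}.
\end{itemize}
\end{definition}
The empty set is of AC type. The next proposition collects known facts; its patterns are the extended rules of \cite{ps}.

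\begin{proposition}\label{prop:ac}
If \(S,\Sigma,R\) are finite and \(E\) is of AC type, then \((\Sigma,E)\) is finitary and \(R\) has a finite pattern set.
\end{proposition}
\begin{proof}
Every finite system of equations between unsorted terms built from free, commutative and associative-commutative symbols has a finite complete set of unifiers \cite{stickel,fages,herold}; see also \cite{bs}. To add sorts, note that the axioms take well-sorted terms to well-sorted terms of the same sort. Suppose that a well-sorted unifier is equivalent to \(\vec s\vec r\), with \(\vec s\) in the unsorted complete set. Then \(\vec s\) becomes well-sorted when its variables are given the sorts of the corresponding components of \(\vec r\). There are finitely many such assignments, so \((\Sigma,E)\) is finitary.

Let \(W\) consist of the left-hand sides \(l\) of \(R\), together with \(l+z\), for a new variable \(z\), whenever the root of \(l\) is an AC symbol \(+\). Call an occurrence of a subterm \emph{maximal} unless its root is an AC symbol equal to the symbol directly above it. One application of an axiom of \(E\) does not change the set of classes of maximal subterms.

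Suppose that \(t\approx_Et'\) and that \(t'\) contains \(l\vec s\). Since \(l\) is not a variable, the smallest maximal subterm containing this occurrence is either \(l\vec s\) itself or equivalent to some \(l\vec s+v\), where \(+\) is the root of \(l\). This subterm is equivalent to a subterm of \(t\). So \(W\) is a pattern set.
\end{proof}

For the rest of this subsection and the next, assume that \(S\) and \(\Sigma\) are finite, that \((\Sigma,E)\) is finitary, and that \(R\) has a finite pattern set \(W\). The following lemma uses the argument behind narrowing \cite{hullot}.

\begin{lemma}\label{lem:basis}
Let \(\vec u,\vec u',\vec v_1,\dots,\vec v_k\) be morphisms of \(\bfK\) with domain \(\vec X\), where \(\vec u,\vec u'\) are parallel. Call an admissible \(\vec s\) a \emph{solution} if
\begin{equation}\label{eq:problem}
\vec u\vec s=\vec u'\vec s\qquad\text{and}\qquad\vec v_1\vec s,\dots,\vec v_k\vec s\text{ are all reducible}.
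\end{equation}
Then there is a finite set of solutions such that every solution is \(\vec s\,'\vec r\), with \(\vec s\,'\) in this set and \(\vec r\) admissible.
\end{lemma}
\begin{proof}
Fix tuples of terms representing the \(\vec v_i\). Let \(\vec s\) be a solution, also represented by terms. Some subterm of \(\vec v_i\vec s\) is equivalent to an instance of a pattern \(l_i\in W\). That subterm is reducible, so it does not lie inside a component of \(\vec s\). It is therefore \(v_i'\vec s\) for a subterm \(v_i'\) of \(\vec v_i\). Give each \(l_i\) its own new variables. Then \(\vec s\) extends to a unifier of the system
\[
\vec u\approx\vec u',\qquad v_1'\approx l_1,\quad\dots,\quad v_k'\approx l_k.
\]

There are finitely many systems of this form. Choose a finite complete set of unifiers for each. From every chosen unifier, keep the components belonging to \(\vec X\) and remove the unused variables. We obtain finitely many full morphisms \(\vec s\,'\), all satisfying \eqref{eq:problem}, and every solution is \(\vec s\,'\vec r\) for one of them. In such a factorization, both \(\vec s\,'\) and \(\vec r\) are admissible by Lemma~\ref{lem:factor}. So the admissible \(\vec s\,'\) form the required set.
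\end{proof}

\subsection{Hypercover}
A \emph{pointed \(\cA\)-set} \(Z\) consists of sets \(Z(T)\) with base points \(0\), and pointed maps \(\vec s^{\,*}:Z(T)\to Z(T\vec s)\) for admissible \(\vec s\). These must obey the identity and composition laws of \(\cA\), with a zero arrow acting as the constant map to \(0\). It is \emph{finitely generated} if there are finitely many elements \(z\) such that every nonzero element is some \(\vec s^{\,*}z\). The \emph{free} pointed \(\cA\)-set on generators \(e\) at objects \(T_e\) is
\[
Z(T)=\{0\}\sqcup\{\vec s^{\,*}e\mid\vec s\text{ admissible},\ T_e\vec s=T\}.
\]
Its linearization \(\tilde\bbZ Z=\bbZ[Z]/\bbZ[0]\) is the free \(\cA\)-module on the same generators.

\begin{lemma}\label{lem:matching}
Let \(n\ge1\), and let \(d_0,\dots,d_{n-1}:Z\to Z'\) be maps of finitely generated free pointed \(\cA\)-sets. Then the pointed \(\cA\)-set
\[
M(T)=\{(z_0,\dots,z_n)\in Z(T)^{n+1}\mid d_iz_j=d_{j-1}z_i\text{ for all }i<j\},
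\]
with base point \((0,\dots,0)\), is finitely generated.
\end{lemma}
\begin{proof}
For a nonzero \(z\in M(T)\), let \(I=\{i\mid z_i\ne0\}\), and write \(z_i=\vec s_i^{\,*}e_i\) for \(i\in I\). The \emph{type} of \(z\) consists of \(I\), the generators \(e_i\), and the set of pairs \((k,i)\) with \(d_kz_i=0\). There are finitely many types. Fix one that occurs.

For \(i\in I\) with \(d_ke_i\ne0\), write \(d_ke_i=\vec u_{k,i}^{\,*}e_{k,i}\). Consider the following conditions on the concatenated tuple \(\vec s=\langle\vec s_i\rangle_{i\in I}\).
\begin{enumerate}
\item \(T_{e_i}\vec s_i=T_{e_j}\vec s_j\) for all \(i,j\in I\).
\item \(\vec u_{i,j}\vec s_j=\vec u_{j-1,i}\vec s_i\) whenever \(i<j\) and the type prescribes \(d_iz_j\ne0\). In this case \(i,j\in I\) and \(e_{i,j}=e_{j-1,i}\), because the type occurs.
\item \(\vec u_{k,i}\vec s_i\) is reducible whenever \(i\in I\), \(d_ke_i\ne0\), and the type prescribes \(d_kz_i=0\).
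\end{enumerate}
They form a problem of the form \eqref{eq:problem}, and every element of the given type yields a solution.

Conversely, let \(\vec s\) be any solution. By 1, all \(\vec s_i\) have the same variables, so each is admissible. Put \(z_i=\vec s_i^{\,*}e_i\) for \(i\in I\) and \(z_i=0\) otherwise. By 1, these lie over a common object. If the type prescribes \(d_iz_j\ne0\), then \(d_iz_j=d_{j-1}z_i\) follows from 2, although both sides may now be zero. Otherwise the type prescribes that both sides vanish, and they do so by 3. Hence \(\vec s\) defines an element \(z(\vec s)\) of \(M\), possibly of another type.

If \(\vec s=\vec s\,'\vec r\) as in Lemma~\ref{lem:basis}, then \(z(\vec s)=\vec r^{\,*}z(\vec s\,')\). So finitely many elements of \(M\) generate all elements of the given type.
\end{proof}

\begin{definition}
We define finitely generated free pointed \(\cA\)-sets \(Z_n\) for \(n\ge-1\), and faces \(d_0,\dots,d_n:Z_n\to Z_{n-1}\) for \(n\ge0\).
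\begin{itemize}
\item \(Z_{-1}\) has a generator \(e_X\) at \(1_X\) for each sort \(X\).
\item \(Z_0\) has a generator \(e_f\) at \(f=f(x_1,\dots,x_m)\) for each \(f\in\Sigma\) such that this term is irreducible. We put \(d_0e_f=f^*e_X\), where \(X\) is the sort of the term.
\item For \(n\ge1\), let \(M_n\) be the pointed \(\cA\)-set of Lemma~\ref{lem:matching} for the faces \(Z_{n-1}\to Z_{n-2}\). Let \(Z_n\) be free on a finite generating set of \(M_n\), and let \((d_0,\dots,d_n):Z_n\to M_n\) be the resulting surjection.
\end{itemize}
\end{definition}
By construction, \(d_id_j=d_{j-1}d_i\) for \(i<j\).

\begin{lemma}\label{lem:hyper}
The modules \(P_n=\tilde\bbZ Z_{n-1}\), with differential \(\sum_i(-1)^id_i\), form a free resolution of \(\cT\).
\end{lemma}
\begin{proof}
Let \(J\subseteq Z_{-1}\) be the image of \(Z_0\). An admissible term other than an identity is of the form \(f\vec s\), and both factors are admissible by Lemma~\ref{lem:factor}. So the nonzero elements of \(J\) are exactly these terms, and \(P_0/\tilde\bbZ J=\cT\).

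Fix \(T\). We construct maps of sets \(c:J(T)\to Z_0(T)\) and \(c:Z_n(T)\to Z_{n+1}(T)\) such that \(d_0c=1\) and \(d_{i+1}c=cd_i\). The first is any section of \(d_0\). Suppose that \(c\) is defined below degree \(n\), and let \(z\in Z_n(T)\). Then \((z,cd_0z,\dots,cd_nz)\) lies in \(M_{n+1}(T)\). Indeed, \(d_0cd_{j-1}z=d_{j-1}z\), and for \(1\le i<j\),
\[
d_icd_{j-1}z=cd_{i-1}d_{j-1}z=cd_{j-2}d_{i-1}z=d_{j-1}cd_{i-1}z.
\]
Let \(cz\) be any preimage of this tuple in \(Z_{n+1}(T)\).

The linear extension of \(c\) contracts the complex
\[
\dots\to\bbZ[Z_1(T)]\to\bbZ[Z_0(T)]\to\bbZ[J(T)]\to0.
\]
The base points span the exact subcomplex \(\cdots\xrightarrow{1}\bbZ\xrightarrow{0}\bbZ\xrightarrow{1}\bbZ\to0\). The quotient is therefore exact.
\end{proof}

Combining Lemma~\ref{lem:hyper}, Theorem~\ref{thm:lift} and Proposition~\ref{prop:ac}, we obtain the main result.

\begin{theorem}\label{thm:main}
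Let \(S\) and \(\Sigma\) be finite. Suppose that \(E\) has finite classes, that \((\Sigma,E)\) is finitary, and that \(R\) is complete modulo \(E\) with a finite pattern set. Then \(\bfL=\Syn(\Sigma,E\cup R)\) is of type \(\FP_\infty\): there is a free resolution of \(\Omega_\bfL\) whose \(n\)-th term is free on the finite set of generators of \(Z_{n-1}\).

In particular, this holds whenever \(S,\Sigma,R\) are finite, \(E\) is of AC type, and \(R\) is complete modulo \(E\).
\end{theorem}

\begin{remark}
The rules need not be linear or reduced, and no resolution for \(\bfK\) is assumed. In fact, the case \(R=\emptyset\) shows that \(\bfK\) itself is of type \(\FP_\infty\).
\end{remark}

\subsection{Comparison with Anick chains}
In this subsection \(E=\emptyset\), and \(S,\Sigma,R\) may be infinite. We recall the chains of \cite{ike26}.

Fix a total order on the left-hand sides of \(R\) with no infinite increasing sequence. Order positions lexicographically, so that a position is smaller than its proper extensions. Order the pairs \((p,l)\) of a position and a left-hand side lexicographically as well. Let \(\bfp(T)\) be the largest \((p,l)\) such that the subterm \(T|_p\) is an instance of \(l\), and let \(\bfp(T)=-\infty\) if \(T\) is irreducible. Then \(\bfp(T\vec s)\ge\bfp(T)\).

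The \(0\)-chains are the cells \(()_X\), and the \(1\)-chains are the cells \((f)\) with \(f\in\Sigma\). Let \(c\) be an \(n\)-chain with label \(T\), where \(n\ge1\). A cell \((c,\vec u)\) is an \((n+1)\)-chain if \(\bfp(T\vec u)=(p,l)>\bfp(T)\) and \(\vec u\) is the most general substitution making \(T|_p\) an instance of \(l\). We fix one full representative of each such substitution.

\begin{lemma}\label{lem:chains}
\(\cT\) has a free resolution whose \(n\)-th term is free on the \(n\)-chains, placed at their labels.
\end{lemma}
\begin{proof}
For a chain \(c\) with label \(T\), define a submodule \(I_c\subseteq\cA(T,-)\). It is spanned by the nonidentity basis elements if \(c\) is a \(0\)-chain, and by the \(\vec s^{\,*}\) with \(\bfp(T\vec s)>\bfp(T)\) otherwise. Put \(N_c=\cA(T,-)/I_c\). Say that a module is \emph{built from} a family if it has a well-ordered ascending filtration whose successive quotients are the members of the family. We claim that \(I_c\) is built from the \(N_{c'}\), where \(c'\) runs over the chains extending \(c\) by one entry.

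For a \(0\)-chain, separating terms by their root symbol gives \(I_c=\bigoplus_fN_{(f)}\). Otherwise, let \(q=(p,l)>\bfp(T)\) be a value of \(\bfp(T\vec s)\) with \(\vec s\) admissible. As \(\vec s\) is irreducible, \(p\) is a nonvariable position of \(T\). These values therefore contain no infinite increasing sequence, and the submodules \(I^{\ge q}\) spanned by the \(\vec s^{\,*}\) with \(\bfp(T\vec s)\ge q\) form a well-ordered filtration of \(I_c\). Define \(I^{>q}\) similarly.

Let \(\vec u\) be the most general substitution for \(q\). Every admissible \(\vec s\) with \(\bfp(T\vec s)=q\) is uniquely of the form \(\vec u\vec r\), and both factors are admissible. Since \(q\le\bfp(T\vec u)\le\bfp(T\vec s)\), the cell \(c'=(c,\vec u)\) is a chain. Each extension of \(c\) arises from exactly one \(q\).

Conversely, let \(\vec r\) be admissible with \(\bfp(T\vec u\vec r)=q\). If some \(u_i\vec r\) were reducible, then \(u_i\) would not be a variable, so \(x_i\) would occur in \(T|_p\). Then \(T\vec u\vec r\) would have a redex strictly below \(p\), which is impossible. So \(\vec u\vec r\) is admissible. It follows that \(\vec r^{\,*}\mapsto(\vec u\vec r)^*\) induces \(N_{c'}\cong I^{\ge q}/I^{>q}\), proving the claim.

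Now \(\cT\) is built from the \(N_c\) for the \(0\)-chains. Suppose that a module \(N\) is built from the \(N_c\) for the \(n\)-chains. Lifting their generators gives a surjection \(\bigoplus_c\cA(T(c),-)\to N\) whose kernel is built from the \(I_c\); use the snake lemma at successor stages and unions at limit stages. By the claim, the kernel is built from the \(N_{c'}\) for the \((n+1)\)-chains. Induction completes the proof.
\end{proof}

Since \(E=\emptyset\), no nontrivial permutation fixes a full term. A \(\cG\)-module thus amounts to one abelian group for each term \(T\) up to renaming. Each \(C_n(T)\) is free of finite rank, because \(T\) has finitely many factorizations into \(n\) full morphisms. Write \(s(H)\) for the least number of generators of an abelian group \(H\), and put
\[
\beta_n(T)=s\bigl(H_n(C_\bullet(T))\bigr)+s\bigl(\tors H_{n-1}(C_\bullet(T))\bigr).
\]

\begin{theorem}\label{thm:small}
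Let \(R\) be a complete TRS. Then \(\Omega_\bfL\) has a free resolution generated by the chains, as in \cite{ike26}. It also has a free resolution with \(\beta_n(T)\) generators in dimension \(n\) for each term \(T\) up to renaming. For every ordering of the rules as above, \(\beta_n(T)\) is at most the number of \(n\)-chains whose label is a renaming of \(T\).
\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:chains} and Theorem~\ref{thm:lift}. A complex of free abelian groups is determined up to homotopy by its homology. Taking a minimal presentation of each homology group gives a complex with ranks \(\beta_n(T)\) that is homotopy equivalent to \(C_\bullet(T)\). Theorem~\ref{thm:lift} then gives the second assertion.

In any complex of free abelian groups with this homology, the \(n\)-cycles have rank at least \(s(H_n)\), and the \((n-1)\)-boundaries have rank at least \(s(\tors H_{n-1})\). Its \(n\)-th term therefore has rank at least \(\beta_n(T)\). Apply this to \((\epsilon_!P_\bullet)(T)\), where \(P_\bullet\) is the resolution of Lemma~\ref{lem:chains}.
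\end{proof}

\begin{example}
This example is modeled on Lyubeznik's resolution \cite{lyubeznik} of the edge ideal of a \(4\)-cycle. Take one sort, constants \(a,b\), a symbol \(f\) of arity four, and the reduced complete TRS
\[
f(a,a,x,y)\to b,\quad f(x,a,a,y)\to b,\quad f(x,y,a,a)\to b,\quad f(a,x,y,a)\to b.
\]
Place the rules, in this order, at the vertices of a square. The rules that match a given term at its root are the vertices of a face: the empty face, a vertex, an edge, or the whole square.

Fix any ordering of the rules. There is a \(3\)-chain for each edge, and one for the diagonal through the largest rule. There is a \(4\)-chain for each of the two edges that avoid the largest rule. The numbers of chains are thus \(1,3,4,5,2,0,\dots\).

Now attach to each nonempty face a free \(\cA\)-generator, placed at the most general common instance of its vertices, and use the cellular differential. At \(f\vec s\) with \(\vec s\) admissible, this complex is the chain complex of the matching face. At all other objects it is zero. It therefore resolves \(I_{(f)}\), while \(I_{(a)}=I_{(b)}=0\). By Theorem~\ref{thm:lift}, \(\Omega_\bfL\) has a resolution with ranks \(1,3,4,4,1,0,\dots\).
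\end{example}

\subsection{Necessity of finitary unification}
When there are no rules, Theorem~\ref{thm:lift} has a converse.

\begin{lemma}\label{lem:converse}
Suppose that \(R=\emptyset\), so that \(\bfL=\bfK\). If \(\bfL\) is of type \(\FP_n\), then \(\cT\) has a free resolution that is finitely generated in dimensions at most \(n\).
\end{lemma}
\begin{proof}
Define an additive functor \(q:\cU_\bfL\to\cA\) as follows. For an object \(\omega=\omega^\circ\vec\pi\), put \(q(\omega)=\omega^\circ\), and send \(\vec\alpha^*:\omega\to\omega\vec\alpha\) to \(((\vec\pi\vec\alpha)^\circ)^*\). Send \(\partial_i(\omega)_{\vec\sigma}\) to the identity if \(\omega=\pi_i\), and to zero otherwise.

The relations \eqref{eq:star} hold by uniqueness of the factorization into a full morphism and a deletion. By Lemma~\ref{lem:height}(2), \(\omega\vec\tau=\pi_i\) holds exactly when \(\omega=\pi_j\) and \(\tau_j=\pi_i\) for some \(j\). This gives \eqref{eq:chain}.

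Comparing faces shows that \(q_!B_\bullet=\Bmon_\bullet\). Any free resolution \(F_\bullet\) of \(\Omega_\bfL\) is homotopy equivalent to \(B_\bullet\), so \(q_!F_\bullet\) is a free resolution of \(\cT\).
\end{proof}

\begin{theorem}\label{thm:sharp}
Suppose that \(E\) has finite classes and that \((\Sigma,E)\) is not finitary. Then there are an extension \(\Sigma'\) of \(\Sigma\) by one sort and two symbols, and a TRS \(R\) over \(\Sigma'\) with two rules, such that:
\begin{itemize}
\item \(E\) has finite classes over \(\Sigma'\), and \(R\) is complete modulo \(E\) with a finite pattern set;
\item \(\Syn(\Sigma',E\cup R)\) is not of type \(\FP_3\).
\end{itemize}
\end{theorem}
\begin{proof}
Let \(\vec u_1,\vec u_2:\vec X\to\vec Y\) have no finite complete set of unifiers, and put \(\vec v_i=\langle1_{\vec X},\vec u_i\rangle\). Add a sort \(O\) and symbols \(f,g:\vec X\vec Y\to O\), and let
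\[
R=\{f\vec v_1\to g\vec v_1,\ \ f\vec v_2\to g\vec v_2\}.
\]
Terms of the old sorts are unaffected. A term of sort \(O\) is a variable, or is \(f\vec s\) or \(g\vec s\) for a tuple \(\vec s\) of old terms. Every rewriting step has the form \(f\vec s\to g\vec s\), with an irreducible result. The first assertion follows, with the two left-hand sides as patterns.

Each \(\approx_{E\cup R}\)-class is a union of at most two \(\approx_E\)-classes, so \(E\cup R\) has finite classes. We may therefore form \(\cA\) and \(\cT\) for the equations \(E\cup R\) and the empty TRS. Consider
\begin{equation}\label{eq:sharp}
\bigoplus_{i=1,2}\cA(f\vec v_i,-)e_i\longrightarrow\cA(f,-)e_f\oplus\cA(g,-)e_g\longrightarrow\cA(1_O,-)\longrightarrow\cT_O\longrightarrow0,
\end{equation}
where \(e_f\mapsto f^*\), \(e_g\mapsto g^*\) and \(e_i\mapsto\vec v_i^{\,*}e_f-\vec v_i^{\,*}e_g\). A nonvariable class of sort \(O\) determines its tuple of arguments \(\vec s\). Moreover, \(f\vec s=g\vec s\) exactly when \(\vec s=\vec v_i\vec r\) for some \(i\) and \(\vec r\), and then \(\vec s\) determines \(\vec r\). Hence \eqref{eq:sharp} is exact. The kernel \(N\) of its first map has the \(\bbZ\)-basis
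\[
n_{\vec r}=\vec r^{\,*}e_1-\vec r^{\,*}e_2\qquad(\vec r\text{ a full unifier of }\vec u_1,\vec u_2),
\]
and \(\vec s^{\,*}n_{\vec r}=n_{\vec r\vec s}\).

Assume that the theory is of type \(\FP_3\). The ringoid \(\cA\) splits according to the sorts of its objects. So, by Lemma~\ref{lem:converse}, \(\cT_O\) has a free resolution that is finitely generated up to dimension three. By the generalized Schanuel lemma, \(N\) is finitely generated, and hence generated by finitely many of the \(n_{\vec r}\). Every full unifier then factors through one of these \(\vec r\). Every unifier is a full unifier composed with a deletion, so we have a finite complete set of unifiers. This is a contradiction.
\end{proof}

\begin{example}
Let \(E\) be the associative law for a product, and let \(a\) be a constant. In Plotkin's example \(ax\approx xa\) \cite{plotkin}, the unifiers are \(x=a^k\) for \(k\ge1\), and none is an instance of another. So the two-sorted theory with axioms
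\[
(xy)z\approx x(yz),\qquad f(x,ax)\approx g(x,ax),\qquad f(x,xa)\approx g(x,xa)
\]
is not of type \(\FP_3\). It has a decidable word problem and a finite system that is complete modulo associativity. By Theorem~\ref{thm:main}, it has no finite presentation that is complete modulo equations of AC type, over any signature on these sorts.
\end{example}

\section{Morse inequalities and applications}
\subsection{Morse inequalities}
The inequalities of \cite[Section 6]{ike26} now extend to rewriting modulo equations. Let \(\#_xt\) be the number of occurrences of \(x\) in \(t\). Let \(d\) be the greatest common divisor of the numbers \(\#_xl-\#_xr\), for all variables \(x\) and all \((l,r)\in E\cup R\).

For a morphism \(\omega\) of \(\bfL\), the numbers \(\#_{x_i}\omega\) are well defined modulo \(d\) and satisfy \eqref{eq:chain}. So there is a right \(\cU_\bfL\)-module \(\cZ_d\) with constant value \(\bbZ/d\bbZ\), on which \(\partial_i(\omega)_{\vec\sigma}\) acts by \(\#_{x_i}\omega\) and \(\vec\alpha^*\) acts by \(1\). This is the module of \cite{ike22,ike26}. Put \(H_n=\Tor_n^{\cU_\bfL}(\cZ_d,\Omega_\bfL)\).

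\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, every \(H_n\) is finitely generated. Let \(b_n\) be the ranks of any resolution of \(\cT\) by finitely generated free modules, such as that of Lemma~\ref{lem:hyper}. Then \(b_n\ge s(H_n)\). If \(d\) is zero or prime, then also
\[
\sum_{i=0}^n(-1)^{n-i}b_i\ \ge\ s(H_n)+\sum_{i=0}^{n-1}(-1)^{n-i}\rank_{\bbZ/d\bbZ}H_i.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:lift}, \(H_\bullet\) is the homology of a complex with terms \((\bbZ/d\bbZ)^{b_n}\). This gives the first two assertions. If \(d\) is zero or prime, let \(z_n\) be the rank of the \(n\)-cycles. By additivity of rank, the left side equals \(z_n+\sum_{i<n}(-1)^{n-i}\rank H_i\), and \(z_n\ge s(H_n)\).
\end{proof}

\subsection{Abelian groups and commutative rings}
\begin{example}\label{ex:ring}
Let \(+\) and \(\cdot\) be AC symbols, and consider the standard rules \cite{ps}
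\begin{gather*}
x+0\to x,\quad x+(-x)\to0,\quad -0\to0,\quad -(-x)\to x,\quad -(x+y)\to(-x)+(-y),\\
x\cdot1\to x,\quad x\cdot0\to0,\quad x\cdot(y+z)\to x\cdot y+x\cdot z,\quad x\cdot(-y)\to-(x\cdot y).
\end{gather*}
On integers at least \(2\), interpret \(0,\ 1,\ x+y,\ x\cdot y,\ -x\) as \(2,\ 2,\ x+y+1,\ xy,\ 3x+1\). This interpretation is strictly monotone, respects the AC laws, and decreases along every rule, so the system terminates.

An irreducible class is \(0\) or a sum of signed monomials in which no monomial has both signs. These classes correspond bijectively to integer polynomials. So the system is complete modulo AC and presents commutative rings. In the same way, its first line presents abelian groups. Both theories are of type \(\FP_\infty\), although neither has an ordinary complete TRS.
\end{example}

As an illustration, we restate this finiteness without ringoids. For a ring \(A\) and a set \(Y\), let \(A[Y]\) denote the free \(A\)-module on \(Y\).

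\begin{corollary}\label{cor:cot}
There are finite sets \(G_n\), integers \(r(e)\ge0\) for \(e\in G_n\), and a complex of \(A\)-modules
\[
K_n(A)=\bigoplus_{e\in G_n}A[A^{r(e)}],
\]
functorial in the commutative ring \(A\), that is naturally quasi-isomorphic to the cotangent complex of \(A\) over \(\bbZ\).
\end{corollary}
\begin{proof}
Let \(\bfL\) be the theory of commutative rings. By Example~\ref{ex:ring}, \(\Omega_\bfL\) has a free resolution \(F_\bullet\) with finite sets \(G_n\) of generators. Each generator \(e\) is placed at a polynomial in some number \(r(e)\) of variables. Write \(\delta e=\sum_kc_k\vec\alpha_k^*e_k\) with \(c_k\) in \(\cR^{r(e)}\).

Ordinary partial derivatives define additive functors \(\chi:\cR^m\to\bbZ[x_1,\dots,x_m]\), where the ring is viewed as a ringoid with one object. Define the differential of \(K_\bullet(A)\) on the basis element \([\vec a]_e\), for \(\vec a\in A^{r(e)}\), by
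\[
\delta[\vec a]_e=\sum_k\chi(c_k)(\vec a)\,[\vec\alpha_k(\vec a)]_{e_k}.
\]
For \(A=\bbZ[x_1,\dots,x_m]\), this is the complex \(\chi_!(F_\bullet|_{\cR^m})\). Naturality then gives \(\delta^2=0\) for all \(A\). By Lemma~\ref{lem:omega}, \(F_\bullet|_{\cR^m}\) is a free resolution of a free module, so the augmented complex is split exact. Thus \(K_\bullet(A)\) is a natural free resolution of \(\Omega^1_{A/\bbZ}\) for these rings. By filtered colimits, the same holds for all polynomial rings.

For general \(A\), let \(Q_\bullet\to A\) be the standard simplicial resolution by polynomial rings, and form the double complex
\[
A\otimes_{Q_p}K_n(Q_p)=\bigoplus_{e\in G_n}A[Q_p^{r(e)}].
\]
For fixed \(p\), it resolves \(A\otimes_{Q_p}\Omega^1_{Q_p/\bbZ}\), the \(p\)-th term of the cotangent complex. For fixed \(n\), it resolves \(K_n(A)\), because each \(Q_\bullet^r\to A^r\) is a weak equivalence of simplicial sets. So its total complex maps quasi-isomorphically to both complexes.
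\end{proof}

\begin{remark}
For abelian groups, let \(\chi\) send \(\partial_i(\omega)_{\vec\sigma}\) to the coefficient of \(x_i\) in \(\omega\). The same proof gives a functorial resolution of every abelian group \(A\) by finite sums of groups \(\bbZ[A^r]\). This is the known Breen--Deligne resolution; see \cite[Lecture IV]{scholze}, whose passage from free to arbitrary objects we followed above. Its existence is thus a consequence of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
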